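\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\xb{\bar x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}

\title{\bf Excluding Every Finite Automaton, and the\\ Memory Cost of Non-Convex Approachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a repeated game with vector payoffs, a player \emph{approaches} a set if he forces the average payoff to converge to it, and \emph{excludes} it if he keeps the average a fixed distance away. Lehrer and Solan proved that a closed set can be excluded against all bounded-recall strategies exactly when it contains no convex approachable set. For finite automata they obtained only partial results. We prove the full characterization for arbitrary probabilistic finite automata. More generally, the game whose payoff is a continuous function of the average has a value once one player is a finite automaton. We then determine how much memory is needed to do better. If an approachable set contains a convex approachable set, it can be approached with arbitrarily slowly growing memory. If it does not, then $(1+o(1))\log\log n$ bits at stage $n$ are necessary and sufficient. The lower bound rests on a general lemma about automata: every probabilistic automaton with $m$ states has an approximate reset word of length $e^{O(m\log m)}$.
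\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study players of limited memory in Blackwell's repeated game with vector payoffs \cite{Bla56}. Player 1 wants the average payoff to converge to a target set $F$, and player 2 wants to keep it away from $F$. For convex $F$ exactly one of them can succeed, but for a general closed set both may fail. Lehrer and Solan \cite{LS06} discovered that this gap closes when player 1 has bounded recall: player 2 can then exclude $F$ if and only if $F$ contains no convex approachable set. For finite automata, the other standard model of bounded rationality, they obtained partial results and left the characterization open. Behind their problem lies a quantitative one. If finite memory cannot approach a set, how much memory can?

\paragraph{Solution overview.}
In Section~\ref{sec:value} player 2 uses only completely mixed actions. All such actions give an automaton the same transition graph, so the automaton eventually settles in a class where each of them has a well-defined long-run payoff. Player 2 estimates these payoffs and mixes them in a way that stays away from $F$. This solves the problem of Lehrer and Solan (Theorem~\ref{thm:exclusion}). The argument is short, but it gives no bound on how long the settling takes, so it says nothing about automata that keep growing. For those we show in Section~\ref{sec:reset} that some random word, of length bounded in terms of the number of states alone, makes an automaton forget whatever was played since that word was last used. Section~\ref{sec:lower} uses such words to defeat every automaton with slightly fewer than $\log n$ states at stage $n$. Section~\ref{sec:upper} shows that slightly more than $\log n$ states are enough to approach any approachable set. In summary:
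\begin{quote}
\emph{Finite automata can be excluded from every closed set that contains no convex approachable set, and approaching such a set, when possible at all, costs $(1+o(1))\log\log n$ bits of memory.}
\end{quote}

\paragraph{Contributions.}
We characterize the sets that are excludable against finite automata, and we compute the value of the game for every continuous function of the average payoff. We determine the space complexity of approachability to first order. The lower bound allows hidden states and arbitrary real transition probabilities, and the opponent needs only a fixed sequence of actions. We also show that the characterization cannot be extended to any unbounded amount of memory. The main results depend on each other as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Result & Content & Uses\\
\midrule
Theorem~\ref{thm:value} & value against finite automata & Lemmas~\ref{lem:grid}, \ref{lem:restart}\\
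Theorem~\ref{thm:exclusion} & excludable sets & Theorem~\ref{thm:value}\\
Theorem~\ref{thm:lower} & memory lower bound & Lemmas~\ref{lem:grid}, \ref{lem:reset}, \ref{lem:attack}\\
Theorem~\ref{thm:upper} & memory upper bound & Theorem~\ref{thm:bset}\\
\bottomrule
\end{tabular}
\end{center}

\section{Mathematical Preliminaries}

\paragraph{Notation.}
$\Delta A$ is the set of probability distributions on $A$. For $x\in\R^d$ we write $|x|$ for the Euclidean norm and $\dist(x,F)$ for the distance to a set $F$. For a row vector $z$ we put $\|z\|=\sum_s|z_s|$, and for a matrix $A$ we let $\|A\|$ be the largest norm of a row. Thus $\|zA\|\le\|z\|\,\|A\|$, and stochastic matrices have norm $1$. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Appendix~\ref{app} lists the notation.

\paragraph{Repeated games with vector payoffs.}
Players 1 and 2 have finite action sets $I$ and $J$. The payoff function $u:I\times J\to\R^d$ is extended bilinearly to mixed actions. After rescaling, $X:=\conv u(I\times J)$ lies in the unit ball. At stage $n$ the players simultaneously choose $i_n$ and $j_n$, and both actions are then observed. The stage payoff is $x_n=u(i_n,j_n)$ and the average payoff is $\xb_n=(x_1+\dots+x_n)/n$. Strategies $\sigma$ of player 1 and $\tau$ of player 2 may randomize.

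\begin{definition}[approachability]
A strategy $\sigma$ \emph{approaches} $F\subseteq\R^d$ if for every $\eps>0$ there is an $N$ such that
\[
\Pr_{\sigma,\tau}\Big(\sup_{n\ge N}\dist(\xb_n,F)>\eps\Big)\le\eps\qquad\text{for all }\tau .
\]
The set $F$ is \emph{approachable} if some strategy approaches it.
\end{definition}

\begin{definition}[automaton]
An \emph{automaton} has a state set $S=\{1,\dots,m\}$ or $S=\{1,2,\dots\}$, an initial distribution on $S$, an action map $f:S\to\Delta I$ and a transition map $h:S\times I\times J\to\Delta S$. In state $s_n$ it plays $i_n\sim f(s_n)$ and then moves to $s_{n+1}\sim h(s_n,i_n,j_n)$. It is \emph{finite} if $S$ is finite.
\end{definition}

An automaton has no access to the stage number, and player 2 does not see its state. Bounded-recall strategies are finite automata. When player 2 plays $j$, the state moves according to the stochastic matrix
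\[
M_j(s,s'):=\sum_{i\in I}f(s)(i)\,h(s,i,j)(s') .
\]

\begin{definition}[memory]
An automaton \emph{has memory} $\mu(n)$ if, against every $\tau$, almost surely $s_n\le\mu(n)$ for all but finitely many $n$. This corresponds to $\log\mu(n)$ bits.
\end{definition}

Let $\cC$ be the family of compact convex sets $C\subseteq X$ that meet $u(\Delta I,q)$ for every $q\in\Delta J$. We need two classical theorems.

\begin{theorem}[convex approachability \cite{Bla56}]\label{thm:blackwell}
A closed convex set is approachable if and only if it meets $u(\Delta I,q)$ for every $q\in\Delta J$. For every $C\in\cC$ there is a strategy $\sigma_C$ with $\E_{\sigma_C,\tau}\dist(\xb_k,C)^2\le4/k$ for all $k$ and $\tau$.
\end{theorem}

\begin{theorem}[B-sets \cite{Hou71,Spi02}]\label{thm:bset}
Let $F$ be closed and approachable. Then there are a nonempty closed set $B\subseteq F\cap X$ and maps $\pi:X\to B$ and $p:X\to\Delta I$ such that, for all $z\in X$ and $q\in\Delta J$,
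\[
|z-\pi(z)|=\dist(z,B)\qquad\text{and}\qquad\big\langle z-\pi(z),\,u(p(z),q)-\pi(z)\big\rangle\le0 .
\]
\end{theorem}

The cited theorem says that every closed approachable set contains such a set $B$. We have applied it to $F\cap X$. This set is approachable because, by compactness, points of $X$ that are close to $F$ are close to $F\cap X$.

\section{The Excludability Problem}

\paragraph{Problem statement.}
Player 2 knows that he faces a finite automaton, but he knows neither which one nor how large it is. He must commit to a single strategy that works against all of them, and it must work at every sufficiently late stage.

\begin{definition}[excludability against finite automata]
A nonempty closed set $F$ is \emph{excludable against finite automata} if there are $\eps>0$ and a strategy $\tau$ such that, for every finite automaton $\sigma$,
\[
\liminf_{n\to\infty}\dist(\xb_n,F)\ge\eps\qquad\Pr_{\sigma,\tau}\text{-almost surely.}
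\]
\end{definition}

The problem is to describe these sets. It is convenient to replace the distance to $F$ by an arbitrary continuous function, which player 1 wants to keep small.

\begin{definition}[convex value]
The \emph{convex value} of a continuous function $g:X\to\R$ is
\[
v(g):=\min_{C\in\cC}\ \max_{x\in C}\ g(x).
\]
For a nonempty closed set $F$ we write $v(F):=v(\dist(\cdot,F))$.
\end{definition}

\begin{lemma}[sets of convex value zero]\label{lem:zero}
The minimum defining $v(g)$ is attained, and $v(F)=0$ if and only if $F$ contains a convex approachable set.
\end{lemma}

\begin{proof}
The family $\cC$ contains $X$ and is closed in the Hausdorff metric. It is therefore compact, and $C\mapsto\max_Cg$ is continuous on it. If $v(F)=0$, then a minimizer lies in $F$, and it is approachable by Theorem~\ref{thm:blackwell}. Conversely, let $C_0\subseteq F$ be convex and approachable. Its closure is also convex, approachable and contained in $F$. By Theorem~\ref{thm:blackwell}, the intersection of this closure with $X$ belongs to $\cC$.
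\end{proof}

\paragraph{History of the problem.}
Blackwell \cite{Bla56} characterized the approachable convex sets and gave a closed set that is neither approachable nor excludable. Hou \cite{Hou71} and Spinat \cite{Spi02} characterized all approachable closed sets. Vieille \cite{Vie92} recovered a dichotomy by letting strategies depend on the horizon. Automata have long been studied in repeated games with scalar payoffs \cite{Ney97}; in particular, Gilboa and Samet \cite{GS89} found a single strategy that exploits every connected automaton.

The closest work is that of Lehrer and Solan. In \cite{LS09} they prove that finite automata can approach every neighborhood of a closed set if and only if the set contains a convex approachable set. This allows player 2's strategy to depend on the automaton, so it does not give excludability. In \cite{LS06} they characterize excludability against bounded recall. Against automata they show that a non-convex closed set is excludable if its convex hull is a minimal convex approachable set (see also \cite{LS03}). We take from them the idea that the long-run replies of player 1 to stationary play span a convex approachable set.

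Growing memory has been studied for the Big Match and for stochastic games, where $O(\log\log n)$ bits suffice \cite{HIK16,HIN25}. We know of no earlier bounds of this kind for non-convex approachability.

\paragraph{Example.}
Let $I=J=\{-1,1\}$ and $u(i,j)=(i,j)$, ignoring the normalization. The average payoff $(\bar\imath_n,\bar\jmath_n)$ records the two players' average actions. Consider the parabola
\[
F=\{(y^2/3,\,y):-1\le y\le1\}.
\]
Put $c_0=0$ and $c_n=n\bar\jmath_n^{\,2}/3$. Then $|c_{n+1}-c_n|\le(3n+1)/(3n+3)\le1$. Let player 1 play $+1$ when $i_1+\dots+i_n\le c_n$, and $-1$ otherwise. By induction $|i_1+\dots+i_n-c_n|\le2$, so $F$ is approachable.

The nonempty convex subsets of $F$ are single points, and none of them is approachable. The convex hull of $F$ is not minimal, since it contains the approachable chord $\{1/3\}\times[-1,1]$. So the partial result quoted above does not apply. By the next theorem, player 2 can exclude $F$ against finite automata, and player 1 needs $(1+o(1))\log\log n$ bits to keep his average action at a third of the square of his opponent's.

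\begin{theorem}[main result]\label{thm:main}
Let $F\subseteq\R^d$ be nonempty and closed, and let $\mu$ be any unbounded nondecreasing function.
\begin{enumerate}
\item If $F$ contains a convex approachable set, then $F$ is not excludable against finite automata, and some automaton with memory $\mu(n)$ approaches $F$.
\item If $F$ contains no convex approachable set, then $F$ is excludable against finite automata, and no automaton with memory $\ln n/(10\ln\ln n)$ approaches $F$.
\item If $F$ is approachable, then some automaton with memory $O\big(\log n\,(\log\log n)^{4d+2}\big)$ approaches $F$. Moreover, some automaton with memory $\mu(n)$ achieves $\liminf_n\dist(\xb_n,F)=0$ almost surely against every $\tau$.
\end{enumerate}
\end{theorem}

Part 1 follows from Lemmas~\ref{lem:zero} and~\ref{lem:restart} and Theorem~\ref{thm:exclusion}. Part 2 follows from Lemma~\ref{lem:zero} and Theorems~\ref{thm:exclusion} and~\ref{thm:lower}. Part 3 is Theorem~\ref{thm:upper}.

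\section{The Value Against Finite Automata}\label{sec:value}

Fix a continuous function $g:X\to\R$. We first show that player 2 needs only finitely many mixed actions, and finitely many ways to divide his time among them.

\begin{lemma}[finitely many tests suffice]\label{lem:grid}
For every $\eps>0$ there are $\delta\in(0,1)$, a finite set $Q\subseteq\Delta J$ of completely mixed actions, and a finite set $\Lambda\subseteq\Delta Q$ of strictly positive rational vectors, with the following property. Suppose that $x(q)\in X$ is within $\delta$ of $u(\Delta I,q)$ for each $q\in Q$. Then there is a $\lambda\in\Lambda$ such that
\[
g(y)\ge v(g)-\eps\qquad\text{for all }y\in X\text{ with }\Big|y-\sum_{q\in Q}\lambda_qx(q)\Big|\le3\delta .
\]
\end{lemma}

\begin{proof}
Choose $\delta$ so that $g$ changes by at most $\eps$ between points of $X$ at distance at most $6\delta$. Let $Q$ be $\delta$-dense in $\Delta J$ and $\Lambda$ be $\delta$-dense in $\Delta Q$, both in the norm $\|\cdot\|$. Let $C$ be the set of points of $X$ within $2\delta$ of $\conv\{x(q):q\in Q\}$. It is compact and convex.

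Given $q'\in\Delta J$, pick $q\in Q$ with $\|q-q'\|\le\delta$ and $p\in\Delta I$ with $|u(p,q)-x(q)|\le\delta$. Then $|u(p,q')-x(q)|\le2\delta$, so $u(p,q')\in C$. Hence $C\in\cC$, and some $y^*\in C$ has $g(y^*)\ge v(g)$. This point is within $2\delta$ of a convex combination of the $x(q)$, and so within $3\delta$ of $\sum_q\lambda_qx(q)$ for some $\lambda\in\Lambda$. Every $y$ as in the statement is then within $6\delta$ of $y^*$.
\end{proof}

Throughout, $D$ denotes a common denominator of the vectors in $\Lambda$. Player 1's side of the argument is to restart Blackwell's strategy from time to time. Part (a) of the next lemma is due to Lehrer and Solan \cite{LS09}; we prove it together with part (b).

\begin{lemma}[convex sets need almost no memory]\label{lem:restart}
Let $C\in\cC$.
\begin{enumerate}
\item[(a)] For every $\eps>0$, some finite automaton achieves $\limsup_n\dist(\xb_n,C)\le\eps$ almost surely against every $\tau$.
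\item[(b)] For every unbounded nondecreasing $\mu$, some automaton with memory $\mu(n)$ approaches $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automaton has levels $k=1,2,\dots$ and starts at level $1$. At level $k$ it plays $\sigma_C$ for a block of $k$ stages, as if the game had just begun. It then moves to level $k+1$ with probability $\theta_k$, and otherwise starts another block at level $k$. A state consists of the level and the action pairs seen so far in the block. We number the states level by level.

Condition on the coins that decide the changes of level. They determine the block lengths $k_1\le k_2\le\cdots$, with limit $k_\infty\le\infty$. Block $b$ ends at a stage $n_b\ge\max\{b,k_b^2/2\}$. Let $\rho_b\in[0,2]$ be the distance from $C$ of the average payoff in block $b$. By convexity,
\[
\dist(\xb_{n_b},C)\le\frac1{n_b}\sum_{r\le b}k_r\rho_r .
\]
By Theorem~\ref{thm:blackwell}, the conditional expectation of $\rho_r$ given the earlier blocks is at most $2/\sqrt{k_r}$. Since $\sum_{r\le b}k_r^2\le k_bn_b\le\sqrt2\,n_b^{3/2}$, Azuma's inequality gives, for every $\beta>0$,
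\[
\Pr\Big(\dist(\xb_{n_b},C)>\frac1{n_b}\sum_{r\le b}2\sqrt{k_r}+\beta\Big)\le e^{-\beta^2\sqrt b/12}.
\]
This bound is summable and does not depend on $\tau$. The normalized sum inside it tends to $2/\sqrt{k_\infty}$. Between $n_b$ and $n_{b+1}$ the average moves by at most $2k_{b+1}/n_b$, which tends to $0$. These last two quantities and $n_b$ depend only on the coins. Hence $\limsup_n\dist(\xb_n,C)\le2/\sqrt{k_\infty}$ almost surely, and the automaton approaches $C$ if $k_\infty=\infty$ almost surely.

For (a), take an integer $k^*\ge4/\eps^2$, and put $\theta_k=1$ for $k<k^*$ and $\theta_{k^*}=0$. For (b), choose an integer $t_k\ge1$ such that $\mu(t_k)$ is at least the number of states in the first $k+1$ levels, and put $\theta_k=1/(k^2t_k)$. Then $k_\infty=\infty$ almost surely. Level $k$ is left within its first $t_k$ blocks with probability at most $1/k^2$. By the Borel--Cantelli lemma, almost surely level $k+1$ is entered after stage $t_k$ for all large $k$. At every stage $n$ spent at such a level, $s_n\le\mu(t_k)\le\mu(n)$.
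\end{proof}

\paragraph{The strategy of player 2.}
Given $\eps$, take $Q$ and $\Lambda$ from Lemma~\ref{lem:grid}. Play proceeds in rounds $k=1,2,\dots$, starting with any $\lambda^1\in\Lambda$.
\begin{enumerate}
\item In round $k$, play each $q\in Q$ in turn, independently at each stage, for a block of $kD\lambda^k_q$ stages. Let $\hat x_k(q)$ be the average payoff in that block.
\item For $\lambda\in\Lambda$ put $G_k(\lambda):=g\big(\sum_q\lambda_q\hat x_k(q)\big)$.
\item If $\max G_k>G_k(\lambda^k)+\eps$, let $\lambda^{k+1}$ be a maximizer of $G_k$. Otherwise let $\lambda^{k+1}=\lambda^k$.
\end{enumerate}
Every round tests every $q\in Q$, so no separate exploration is needed. The threshold in step 3 stops player 2 from switching forever between two good targets. Such switching could drag the average through bad points on the way.

\begin{theorem}[value against finite automata]\label{thm:value}
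Let $g:X\to\R$ be continuous and let $\eps>0$.
\begin{enumerate}
\item[(a)] The strategy above is such that, against every finite automaton, $\xb_n$ almost surely converges to a point $y$ with $g(y)\ge v(g)-2\eps$.
\item[(b)] Some finite automaton achieves $\limsup_ng(\xb_n)\le v(g)+\eps$ almost surely against every $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Lemma~\ref{lem:restart}(a), applied to a set $C$ attaining $v(g)$, and the uniform continuity of $g$. For (a), fix an automaton with $m$ states and put $M_q=\sum_jq_jM_j$.

\emph{The automaton settles.} Draw an arc from $s$ to $s'$ if $M_j(s,s')>0$ for some $j$. Since $Q$ is finite and its elements are completely mixed, there is an $\alpha>0$ such that, for all $q\in Q$, the entry $M_q(s,s')$ is at least $\alpha$ on arcs and is $0$ elsewhere. Call a strongly connected component \emph{closed} if no arc leaves it. From every state, a path of fewer than $m$ arcs leads to a closed component. Whatever the past, the automaton follows this path with probability at least $\alpha^m$. So it almost surely enters a closed component and stays there.

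\emph{The estimates converge.} Fix a closed component $E$ and $q\in Q$. The restriction of $M_q$ to $E$ is irreducible. Let $\nu$ be its stationary distribution, and put
\[
x_E(q):=\sum_{s\in E}\nu(s)\,u(f(s),q)\ \in\ u(\Delta I,q).
\]
By irreducibility, the range of $\mathrm{Id}-M_q$ on functions on $E$ consists of all functions with $\nu$-mean zero. So there is a $\psi:E\to\R^d$ with $u(f(s),q)-x_E(q)=\psi(s)-(M_q\psi)(s)$. At a stage $t$ where $q$ is played and $s_t\in E$,
\[
x_t-x_E(q)=\big[x_t-u(f(s_t),q)\big]+\big[\psi(s_{t+1})-(M_q\psi)(s_t)\big]+\psi(s_t)-\psi(s_{t+1}).
\]
The two brackets are bounded martingale differences, and the remaining terms telescope. A block in round $k$ has at least $k$ stages. By Azuma's inequality, for each $\beta>0$, the probability that the $q$-block of round $k$ starts in $E$ and has $|\hat x_k(q)-x_E(q)|>\beta$ is exponentially small in $k$. By the Borel--Cantelli lemma, almost surely $\hat x_k(q)\to x_E(q)$ for all $q\in Q$, where $E$ is now the component in which the automaton settles.

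\emph{Player 2 settles.} On this event $G_k\to G$, where $G(\lambda):=g\big(\sum_q\lambda_qx_E(q)\big)$. Once $|G_k-G|\le\eps/4$ on $\Lambda$, every switch raises $G(\lambda^k)$ by at least $\eps/2$. So $\lambda^k$ is eventually equal to some $\lambda$. By step 3 and Lemma~\ref{lem:grid},
\[
G(\lambda)\ge\max G-\eps\ge v(g)-2\eps .
\]
The average payoff in round $k$ tends to $y=\sum_q\lambda_qx_E(q)$. The length $kD$ of round $k$ is a vanishing fraction of the time before it. Hence $\xb_n\to y$.
\end{proof}

\begin{theorem}[excludability against finite automata]\label{thm:exclusion}
A nonempty closed set $F$ is excludable against finite automata if and only if it contains no convex approachable set.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:value} to $g=\dist(\cdot,F)$. If $v(F)>0$, part (a) with $\eps=v(F)/4$ excludes $F$. If $v(F)=0$, part (b) shows that no positive distance can be enforced against all finite automata. Lemma~\ref{lem:zero} completes the proof.
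\end{proof}

The guarantee holds almost surely against each automaton. It therefore also holds against any lottery over finite automata, even one whose sizes are unbounded.

\section{Approximate Reset Words}\label{sec:reset}

With arbitrarily small transition probabilities, even a two-state automaton can take arbitrarily long to settle. Against growing memory, player 2 cannot wait that long, because new states become available in the meantime. We need a substitute for settling whose duration depends only on the number of states.

\paragraph{Random words.}
Let $(M_j)_{j\in J}$ be stochastic $m\times m$ matrices. A \emph{random word} $W$ is a finitely supported distribution on finite strings over $J$. Its \emph{length} is the greatest length of a string in its support. Its matrix is $M(W):=\E[M_{j_1}\cdots M_{j_\ell}]$, where $j_1\dots j_\ell\sim W$. Concatenating independent random words multiplies their matrices.

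\paragraph{Proof idea.}
We want a random word $W$ such that playing $W$, then anything not too long, then $W$ again, has nearly the same effect as playing $W$ once. If a candidate fails, we average over repetitions of the offending word, as in the mean ergodic theorem. This erases one more distinction between initial distributions, and erased distinctions never return. A volume argument bounds the number of times this can happen.

\begin{lemma}[approximate reset word]\label{lem:reset}
Let $\eta\in(0,1)$, let $K,T_0\ge1$ be integers, and let $m\ge3(K+1)/\eta$. For any stochastic $m\times m$ matrices $(M_j)_{j\in J}$ there are an integer $T$ with $T_0\le T\le m^{9m}T_0$ and a random word $W$ of length at most $T$ such that
\begin{equation}\label{eq:reset}
\big\|M(W)M(U)M(W)-M(W)\big\|\le\eta
\end{equation}
for every random word $U$ of length at most $KT$.
\end{lemma}

\begin{proof}
Put $k=\lceil2m^2/\eta\rceil$. Then $k(K+1)\le m^3$ and $2/k\le\eta/m^2$. We construct random words $W_t$ of length at most $T_t:=(k(K+1))^tT_0$, starting with the empty word $W_0$. Write $P_t=M(W_t)$, and consider the centrally symmetric convex bodies
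\[
\Omega_t:=\{z\in\R^m:\ \|z\|\le2,\ \|zP_t\|\le2/k\}.
\]

Suppose that $(W_t,T_t)$ does not satisfy the conclusion. Then there are a random word $U$ of length at most $KT_t$ and a standard basis row vector $e$ with $\|eP_t(A-\mathrm{Id})\|>\eta$, where $A:=M(U)P_t$. Define $W_{t+1}$ as follows. Choose $r$ uniformly from $\{0,\dots,k-1\}$, play $W_t$, and then play $r$ independent copies of ``$U$ followed by $W_t$''. Its length is at most $T_{t+1}$, and
\[
P_{t+1}=P_t\cdot\frac1k\sum_{r=0}^{k-1}A^r .
\]
The second factor is stochastic, so $\Omega_t\subseteq\Omega_{t+1}$. The vector $z:=eP_tM(U)-e$ satisfies $\|z\|\le2$ and
\[
zP_t=eP_t(A-\mathrm{Id}),\qquad zP_{t+1}=\tfrac1k\,eP_t(A^k-\mathrm{Id}).
\]
Hence $\|zP_t\|>\eta$ and $\|zP_{t+1}\|\le2/k$. That is,
\begin{equation}\label{eq:gain}
z\in\Omega_{t+1}\qquad\text{and}\qquad z/m^2\notin\Omega_t .
\end{equation}

We claim that $\vol\Omega_{t+1}\ge m\vol\Omega_t$. This follows from the section--projection inequality of Rogers and Shephard \cite{RS58}, and we include the short argument. Let $\Pi$ be the orthogonal projection of $\Omega_t$ onto $z^\perp$. For a convex body, the length of the chord parallel to $z$ is a concave function of the point of $z^\perp$ that it projects to. For $\Omega_t$ this function is also even, so it is largest at the origin. There it is at most $2|z|/m^2$, by \eqref{eq:gain}. Thus
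\[
\vol\Omega_t\le\frac{2|z|}{m^2}\,\vol_{m-1}\Pi .
\]
For $\Omega_{t+1}$ the chord function is concave and nonnegative on $\Pi$, and by \eqref{eq:gain} it is at least $2|z|$ at the origin. The region under its graph contains a cone with base $\Pi$ and height $2|z|$. Thus
\[
\vol\Omega_{t+1}\ge\frac{2|z|}{m}\,\vol_{m-1}\Pi ,
\]
and the claim follows.

Now $\Omega_0=\{z:\|z\|\le2/k\}$, and every $\Omega_t$ lies in $k\Omega_0$. If the first $t$ candidates all fail, then $m^t\le k^m<m^{3m}$. So some candidate with $t<3m$ succeeds, and for it $T_t\le m^{9m}T_0$.
\end{proof}

\section{Impossibility Results for Small Memory}\label{sec:lower}

Player 2 now plays blocks of stationary actions, separated by reset words. Because of the resets, the automaton's reply in one block hardly depends on what player 2 played in the others. So it cannot adapt to the proportions in which the blocks are mixed.

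\begin{lemma}[one attack]\label{lem:attack}
Let $g:X\to\R$ be continuous and let $\eps>0$. There are $\rho>0$ and integers $K,m_0$ with the following property. For every automaton with $m\ge m_0$ states and every $t\ge1$, there is a random word $V$ of length at most $Km^{9m}t$ such that, if player 2 plays $V$ from stage $t+1$ on and $n$ is its last stage, then
\[
g(\xb_n)\ge v(g)-\eps
\]
with conditional probability at least $\rho$, given any history of the first $t$ stages and any state $s_{t+1}$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Take $\delta,Q,\Lambda,D$ from Lemma~\ref{lem:grid}. Put
\[
R=\lceil56\,|\Lambda|\,|Q|/\delta^2\rceil,\qquad\eta=1/(dR),\qquad K_1=\lceil9/\delta\rceil .
\]
Let $b_1$ be a multiple of $D$ with $b_1\ge RD$ and $b_1\ge3R|Q|/\delta$. Put
\[
b=R|Q|+b_1,\qquad K=b(K_1+1),\qquad m_0=\lceil3(K+1)/\eta\rceil .
\]
None of these depends on the automaton or on $t$. Let $W$ and $T$ be given by Lemma~\ref{lem:reset} with $T_0=t$.

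\emph{The word.} A \emph{$q$-block} consists of $H:=K_1T$ independent draws from $q$. For $\lambda\in\Lambda$, the random word $V_\lambda$ consists of $b$ independent blocks, each preceded by an independent copy of $W$. First come the \emph{test blocks}, $R$ of each type $q\in Q$, in an order that does not depend on $\lambda$. Then come the $b_1$ \emph{main blocks}, of which $\lambda_qb_1\ge R$ have type $q$. The length of $V_\lambda$ is at most $b(H+T)=KT\le Km^{9m}t$. Let $V$ be $V_\lambda$ for a uniformly random $\lambda\in\Lambda$.

Condition on the first $t$ stages and on $s_{t+1}$. Let $\hat x(q)$ be the average payoff in the test blocks of type $q$, and let $\tilde x(q)$ be the average payoff in the main blocks of type $q$.

\emph{Test blocks predict main blocks.} Fix $\lambda$ and $q$, and let player 2 play $V_\lambda$. For each coordinate $c\le d$ define the matrix
\[
\Gamma^c(s,s'):=\E\big[\,y^c\cdot\mathbf 1\{\text{the state after the block is }s'\}\,\big],
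\]
where $y$ is the average payoff in a $q$-block that starts in state $s$. Then $\|\Gamma^c\|\le1$. Let $y_a$ be the average payoff in the $a$-th block, and let $e$ be the basis row vector of the state $s_{t+1}$. If $a<a'$ are both $q$-blocks, then the Markov property gives
\[
\E[y_a^c\,y_{a'}^c]=e\,P\,\Gamma^c\,P'\,\Gamma^c\,\mathbf 1 .
\]
Here $P$ is the matrix of the part of $V_\lambda$ before block $a$, and $P'$ is the matrix of the part between the two blocks. Each of them is either $M(W)$, or $M(W)M(U)M(W)$ for a random word $U$ of length at most $KT$. By \eqref{eq:reset}, each is within $\eta$ of $M(W)$. So the number $\kappa:=\sum_ce\,M(W)\Gamma^cM(W)\Gamma^c\mathbf 1$ satisfies
\[
\big|\E\langle y_a,y_{a'}\rangle-\kappa\big|\le2d\eta=2/R\qquad\text{for all distinct $q$-blocks }a,a' .
\]
In particular $|\kappa|\le2$, and so $\big|\E|y_a|^2-\kappa\big|\le3$.

Write $\hat x(q)-\tilde x(q)=\sum_a\alpha_ay_a$, with the sum over all $q$-blocks. The coefficients satisfy $\sum\alpha_a=0$, $\sum|\alpha_a|=2$ and $\sum\alpha_a^2\le2/R$. Therefore
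\[
\E|\hat x(q)-\tilde x(q)|^2=\sum_{a,a'}\alpha_a\alpha_{a'}\big(\E\langle y_a,y_{a'}\rangle-\kappa\big)\le4\cdot\frac2R+3\cdot\frac2R=\frac{14}R .
\]
By Chebyshev's inequality and the choice of $R$,
\begin{equation}\label{eq:predict}
\Pr_\lambda\big(|\hat x(q)-\tilde x(q)|>\delta\text{ for some }q\in Q\big)\le\frac1{4|\Lambda|}.
\end{equation}

\emph{The test blocks name a good $\lambda$.} The distribution of $\hat x$ does not depend on $\lambda$. Let $\hat p_q$ be the empirical distribution of player 1's actions in the test blocks of type $q$. Then $\hat x(q)-u(\hat p_q,q)$ is an average of $RH$ martingale differences $u(i_r,j_r)-u(i_r,q)$, each of norm at most $2$. Its second moment is at most $4/R$. So with probability at least $3/4$, every $\hat x(q)$ is within $\delta$ of $u(\Delta I,q)$. On this event, let $\lambda^*(\hat x)$ be the first vector provided by Lemma~\ref{lem:grid} for the points $\hat x(q)$.

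Call the attack \emph{successful} if this event occurs, the chosen $\lambda$ equals $\lambda^*(\hat x)$, and $|\hat x(q)-\tilde x(q)|\le\delta$ for all $q$. By \eqref{eq:predict}, the probability of success is at least
\[
\frac1{|\Lambda|}\sum_{\lambda\in\Lambda}\Big(\Pr\big(\lambda^*(\hat x)\text{ is defined and equals }\lambda\big)-\frac1{4|\Lambda|}\Big)\ge\frac1{2|\Lambda|}=:\rho .
\]

\emph{The main blocks dominate the average.} The main blocks occupy $b_1H$ stages, and their average payoff is $\sum_q\lambda_q\tilde x(q)$. The number of other stages up to $n$ is at most
\[
t+bT+R|Q|H\le3b_1T+\delta b_1H/3\le\delta b_1H .
\]
So $\xb_n$ is within $2\delta$ of $\sum_q\lambda_q\tilde x(q)$. After a successful attack it is within $3\delta$ of $\sum_q\lambda_q\hat x(q)$, and Lemma~\ref{lem:grid} gives $g(\xb_n)\ge v(g)-\eps$.
\end{proof}

One attack on $m$ states takes about $m^{9m}$ stages. An automaton survives only if it outgrows $m$ states in that time.

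\begin{theorem}[memory lower bound]\label{thm:lower}
Let $g:X\to\R$ be continuous. For every automaton there is a fixed sequence of actions $j_1,j_2,\dots$ against which, almost surely,
\[
\limsup_{n\to\infty}g(\xb_n)\ge v(g)\qquad\text{or}\qquad s_n>\frac{\ln n}{10\ln\ln n}\ \text{ for infinitely many }n .
\]
\end{theorem}

\begin{proof}
By adding unused states we may assume that the state set is $\{1,2,\dots\}$. Put $\varphi(n)=\ln n/\ln\ln n$, which is increasing for $n\ge16$. Let $\eps_1,\eps_2,\dots$ list each of the numbers $1,\frac12,\frac13,\dots$ infinitely often. We divide time into windows $(t_{r-1},t_r]$, starting from $t_0=16$. Player 2 plays arbitrarily up to stage $t_0$.

Given $t_{r-1}$, take $\rho(\eps_r),K,m_0$ from Lemma~\ref{lem:attack} for $\eps_r$. Choose $m\ge\max\{m_0,(K+1)t_{r-1}\}$, and put $t_r=m^{9m+1}$. Form an automaton with $m$ states by merging all states $s\ge m$ into one absorbing state $m$, with an arbitrary action. Let $V_r$ be the random word that Lemma~\ref{lem:attack} gives for this automaton and $t=t_{r-1}$. It fits into the window, and we pad it with arbitrary actions up to stage $t_r$. Player 2 draws $V_1,V_2,\dots$ independently and plays them in order.

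Within the window, couple the original and the merged automaton so that they behave identically until a state $s\ge m$ is reached. If that happens at a stage $n$ of the window, then
\[
s_n\ge m>\frac{9m+1}{10}\ge\frac{\varphi(t_r)}{10}\ge\frac{\varphi(n)}{10}.
\]
So, conditionally on everything before the window, with probability at least $\rho(\eps_r)$ some stage $n$ of the window has $s_n>\varphi(n)/10$ or $g(\xb_n)\ge v(g)-\eps_r$. By the conditional Borel--Cantelli lemma, almost surely this happens, for every $k$, in infinitely many windows with $\eps_r=1/k$. This gives the stated alternative for a random sequence of actions. That sequence is independent of the automaton's coins, so by Fubini's theorem some fixed sequence works too.
\end{proof}

\section{Approachability in Small Space}\label{sec:upper}

Blackwell's strategy needs the current average payoff. To update an average one must know the stage number, at least roughly, and storing either exactly takes order $\log n$ bits. We keep only a rough record of both.

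\paragraph{Construction idea.}
Time is cut into phases of random length, each ended by a coin toss. The number of the current phase serves as an approximate clock, as in Morris's counter \cite{Mor78}. The payoff at the last stage of a phase serves as a sample of the whole phase. Sampling at random stages, and spacing the samples to make memory grow slowly, are ideas used for the Big Match in \cite{HIK16}.

\paragraph{The automaton.}
Let $F$ be closed and approachable, and take $B,\pi,p$ from Theorem~\ref{thm:bset}. Fix positive integers $\ell(1),\ell(2),\dots$ with $\ell(a+1)\ge2\ell(a)$. Phases $k=1,2,\dots$ are grouped into epochs $a=1,2,\dots$, and epoch $a$ has $N_a:=\lceil\log(a+1)\rceil^2$ phases. For phase $k$ in epoch $a$, put
\[
\ell_k=\ell(a),\qquad L_k=\ell_1+\dots+\ell_k,\qquad\gamma_k=\ell_k/L_k .
\]
Let $Z_a\subseteq X$ be a maximal $N_a^{-2}$-separated set. Every point of $X$ is within $N_a^{-2}$ of it, and $|Z_a|\le(3N_a^2)^d$.

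The states are the pairs $(k,z)$, where $z\in Z_a$ and $a$ is the epoch of $k$. We number them in order of $k$. The first $a$ epochs then use at most
\[
S(a):=aN_a(3N_a^2)^d
\]
states, whatever the sequence $\ell(\cdot)$. The automaton starts in any state with $k=1$, and in state $(k,z)$ it plays $p(z)$. After a stage with payoff $x$ it stays in its state with probability $1-1/\ell_k$. Otherwise it moves to the state $(k+1,z')$ for which $z'$ is nearest to $(1-\gamma_k)z+\gamma_kx$.

\begin{theorem}[memory upper bound]\label{thm:upper}
Let $F$ be closed and approachable.
\begin{enumerate}
\item[(a)] For $\ell(a)=2^a$, the automaton approaches $F$ and has memory $O\big(\log n\,(\log\log n)^{4d+2}\big)$.
\item[(b)] For every unbounded nondecreasing $\mu$ there is a choice of $\ell(\cdot)$ for which the automaton has memory $\mu(n)$ and achieves $\liminf_n\dist(\xb_n,F)=0$ almost surely against every $\tau$.
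\end{enumerate}
\end{theorem}

\begin{proof}
Let $(k,z_k)$ be the state during phase $k$. Let $T_k$ be the duration of the phase, $Y_k$ its total payoff, and $y_k$ the payoff at its last stage. Let $\cG_k$ be the history at the start of the phase, including states. For any sequence $(\xi_k)$ write
\[
\Av_k(\xi):=\frac1{L_k}\sum_{r\le k}\ell_r\xi_r .
\]
Let $\cK$ be the set of all phases in case (a), and the set of last phases of epochs in case (b). For $k\in\cK$ in epoch $a$ we have
\begin{equation}\label{eq:step}
\gamma_k\le8/N_a .
\end{equation}
In case (b) this holds because $L_k\ge N_a\ell(a)$. In case (a) it is trivial for $a=1$, and for $a\ge2$ it holds because $L_k\ge N_{a-1}2^{a-1}$ and $N_a\le4N_{a-1}$. All limits in $k$ below are taken along $\cK$.

\emph{Deterministic errors.} Write
\begin{equation}\label{eq:update}
z_{k+1}=(1-\gamma_k)z_k+\gamma_ky_k+e_k .
\end{equation}
For any phase $k$ in epoch $a$ we have $|e_k|\le N_a^{-2}$ and $L_k\le2N_a\ell(a)$, so $|e_k|/\gamma_k\le2/N_a$. Also $\gamma_k\le1/r$ if $k$ is the $r$-th phase of its epoch. Sum these bounds epoch by epoch, using $\sum_{a'\le a}\ell(a')\le2\ell(a)$ and \eqref{eq:step}. For $k\in\cK$ in epoch $a$ this gives
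\begin{equation}\label{eq:det}
\Av_k(|e|/\gamma)\le\frac{32}{N_a}\to0,\qquad\Av_k(\gamma)\le\frac{16(1+\ln N_a)}{N_a}\to0 .
\end{equation}

\emph{The samples are unbiased.} Given $\cG_k$, the duration $T_k$ is geometric with mean $\ell_k$. Let $x_{(r)}$ be the payoff at the $r$-th stage after the start of the phase. The coin that may end the phase is independent of that payoff and of everything before it. So
\[
\E[y_k\mid\cG_k]=\frac1{\ell_k}\sum_{r\ge1}\E\big[\mathbf 1\{T_k\ge r\}\,x_{(r)}\mid\cG_k\big]=\frac1{\ell_k}\E[Y_k\mid\cG_k].
\]
At every stage of the phase, player 1 draws from $p(z_k)$ independently of player 2. Since $\sum_r\Pr(T_k\ge r\mid\cG_k)=\ell_k$, it follows that $\E[y_k\mid\cG_k]\in u(p(z_k),\Delta J)$. Theorem~\ref{thm:bset} now gives
\begin{equation}\label{eq:drift}
\big\langle z_k-\pi(z_k),\ \E[y_k\mid\cG_k]-\pi(z_k)\big\rangle\le0 .
\end{equation}

\emph{Random errors.} The following three sequences are martingale differences:
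\[
\xi'_k=\frac{T_k}{\ell_k}-1,\qquad\xi''_k=\frac{Y_k}{\ell_k}-y_k,\qquad\xi'''_k=2(1-\gamma_k)\big\langle z_k-\pi(z_k),\,y_k-\E[y_k\mid\cG_k]\big\rangle .
\]
Let $\xi$ be $\xi'$, $\xi'''$ or a coordinate of $\xi''$. Then $|\xi_k|\le T_k/\ell_k+8$, and $\Pr(T_k/\ell_k>w\mid\cG_k)\le e^{1-w}$ for all $w\ge0$. From $e^w\le1+w+w^2e^{|w|}$ we get an absolute constant $c_0$ with
\[
\E[e^{\theta\xi_k}\mid\cG_k]\le e^{c_0\theta^2}\qquad\text{for }|\theta|\le1/2 .
\]
The weights $\ell_r/L_k$ in $\Av_k$ sum to $1$ and are at most $\gamma_k$. Hence $\E e^{\theta\Av_k(\xi)}\le e^{c_0\theta^2\gamma_k}$ for $|\theta|\le1/(2\gamma_k)$. By Chernoff's bound, for each $\beta>0$ there is a $c_\beta>0$ with
\[
\Pr\big(|\Av_k(\xi)|>\beta\big)\le2e^{-c_\beta/\gamma_k}.
\]
By \eqref{eq:step}, the sum of these bounds over $\cK$ is at most $2\sum_aN_ae^{-c_\beta N_a/8}<\infty$. So $\Av_k(\xi)\to0$ almost surely, with tail bounds that do not depend on $\tau$.

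\emph{The stored point approaches $B$.} Put $d_k=\dist(z_k,B)$. Compare $z_{k+1}$ with $\pi(z_k)$ in \eqref{eq:update}, and recall that $X$ has diameter at most $2$ and $|e_k|\le1$. This gives
\[
d_{k+1}^2\le(1-\gamma_k)^2d_k^2+2\gamma_k(1-\gamma_k)\big\langle z_k-\pi(z_k),\,y_k-\pi(z_k)\big\rangle+4\gamma_k^2+5|e_k| .
\]
By \eqref{eq:drift},
\[
d_{k+1}^2\le(1-\gamma_k)d_k^2+\gamma_k\big(\xi'''_k+4\gamma_k+5|e_k|/\gamma_k\big).
\]
Multiply by $L_k$ and use $L_k(1-\gamma_k)=L_{k-1}$, with $L_0=0$. The inequalities telescope, and by \eqref{eq:det},
\[
d_{k+1}^2\le\Av_k\big(\xi'''+4\gamma+5|e|/\gamma\big)\to0 .
\]

\emph{The stored point tracks the average.} Phase $k$ ends at stage $n_k=T_1+\dots+T_k$. We have
\[
\frac{n_k}{L_k}=1+\Av_k(\xi'),\qquad\frac{n_k}{L_k}\,\xb_{n_k}=\Av_k(y)+\Av_k(\xi''),\qquad z_{k+1}=\Av_k(y)+\Av_k(e/\gamma),
\]
where the last identity comes from telescoping \eqref{eq:update}. Therefore $n_k/L_k\to1$ and $\xb_{n_k}-z_{k+1}\to0$. Since $B\subseteq F$, almost surely $\dist(\xb_{n_k},F)\to0$ along $\cK$. This is the claim about payoffs in (b).

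In case (a), $\cK$ contains every phase and $L_{k+1}/L_k\to1$, so $n_{k+1}/n_k\to1$. For $n_k\le n\le n_{k+1}$ we have $|\xb_n-\xb_{n_k}|\le2(n_{k+1}-n_k)/n_k\to0$. None of our tail bounds depends on $\tau$, and neither does the distribution of the stages $n_k$. So the automaton approaches $F$.

\emph{Memory.} Let $k$ be the last phase of epoch $a$. Almost surely, for all large $a$, we have $n_k\ge L_k/2\ge\ell(a)$. Every stage $n$ of epoch $a+1$ then satisfies $n\ge\ell(a)$ and $s_n\le S(a+1)$. In case (a) this gives $a\le\log n$, and $S(a+1)=O\big(a(\log a)^{4d+2}\big)$. In case (b), choose $\ell(a)$ so large that $\mu(\ell(a))\ge S(a+1)$.
\end{proof}

\section{Conclusion}

Against finite automata, Blackwell's dichotomy holds for every closed set. Either automata can approach every neighborhood of the set, or one strategy of player 2 excludes it against all of them. The two sides of the dichotomy use different parts of the proof as memory grows. Exclusion at \emph{all} late stages can fail against any unbounded memory, by Theorem~\ref{thm:upper}(b). Exclusion at \emph{infinitely many} stages remains possible until the memory reaches about $\log\log n$ bits, and at that point player 1 can approach everything that he could approach with perfect recall. This resembles the gap below $\log\log n$ in the space complexity of Turing machines \cite{SHL65}.

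\paragraph{Future work.}
Our bounds match to first order in bits. Measured in states they differ by a power of $\log\log n$, and we do not know the exact order. The sequence of actions in Theorem~\ref{thm:lower} depends on the automaton, and we do not know whether one strategy of player 2 works against all automata below the threshold. Finally, Lemma~\ref{lem:reset} uses the fact that the transition matrices do not change with time. The memory needed by a player who is given a clock for free remains to be determined.

\appendix
\section{List of Notation}\label{app}

\begin{tabular}{ll}
$I,J$ & action sets of players 1 and 2\\
$u,\ X$ & vector payoff function and the convex hull of its values\\
$x_n,\ \xb_n$ & payoff at stage $n$ and average payoff up to stage $n$\\
$\sigma,\tau$ & strategies of players 1 and 2\\
$s_n,\ f,\ h$ & state, action map and transition map of an automaton\\
$\mu(n)$ & a bound on the state number at stage $n$\\
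$M_j,\ M(W)$ & transition matrix for the action $j$ and for the random word $W$\\
$\cC$ & compact convex approachable subsets of $X$\\
$v(g),\ v(F)$ & convex value of $g$ and of the distance to $F$\\
$Q,\ \Lambda,\ D$ & test actions, their admissible proportions, and a common denominator\\
$B,\ \pi,\ p$ & a B-set, its nearest-point map, and its mixed actions\\
$N_a,\ \ell(a)$ & number and mean length of the phases in epoch $a$\\
$\Av_k$ & average over the first $k$ phases, weighted by their mean lengths
\end{tabular}

\end{document}
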